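\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\DCM}{\mathcal{DCM}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}

\title{\textbf{The two-sided exit problem for L\'evy processes with completely monotone jumps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov, Kyprianou and Pardo reduced the discounted two-sided exit problem for a meromorphic L\'evy process to an infinite system of linear equations. We solve the problem for every L\'evy process whose positive jumps are completely monotone, with no condition on the negative jumps. The solution is a ratio of two series, built from the Wiener--Hopf factors, which converge faster than geometrically. When both tails are completely monotone, as for meromorphic, stable and tempered stable processes, the determinants in these series can be evaluated.

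For symmetric processes with completely monotone jumps, other than compound Poisson processes, we also remove the Laplace transform in time. We find an exact equation for the eigenvalues in an interval, a formula for the eigenfunctions, and the joint law of the exit time and the exit position.

\medskip
\noindent{\it Keywords:} L\'evy processes, Wiener--Hopf factorization, exit problems, completely monotone jumps, Fredholm determinants.

\medskip
\noindent{\it AMS subject classifications:} 60G51, 60G52, 47B35.
\end{abstract}

\section{Introduction}

The time and place at which a L\'evy process leaves a bounded interval appear in the pricing of double barrier options, in queues with a finite buffer and in ruin theory. For a half-line, the problem is settled by the Wiener--Hopf factorization. For an interval, Rogozin \cite{Rog} found two equations which link it to the one-sided problems, and iterating them gives a geometrically convergent series \cite{KK}. These equations have been solved in few cases. The principal ones are spectrally one-sided processes \cite{Ber97}, stable processes without discounting \cite{Rog}, and processes whose positive jumps have a rational transform, for which Fourati \cite{Fou} obtained ratios of finite determinants.

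Kuznetsov, Kyprianou and Pardo \cite{KKP} introduced meromorphic processes, for which both tails of the L\'evy measure are discrete mixtures of exponentials. Their Theorem 1 characterizes this class through its Wiener--Hopf factors. Their Theorem 5 gives the discounted exit law in terms of matrices which solve an infinite linear system and are computed by iteration. They regard the inversion of the Laplace transform in time as out of analytic reach. Kwa\'snicki \cite{Kw11,Kw19,Kw22}, building on Rogers \cite{Rogers}, has since developed the half-line theory for general completely monotone jumps, including inversion in time. For an interval, Boyarchenko and Levendorski\u{\i} \cite{BL} evaluate the terms of the iterated series as repeated contour integrals.

In this paper we improve the results of \cite{KKP} in three ways.
\begin{itemize}
\item[(a)] We drop discreteness and all assumptions on the negative jumps, both in the characterization through the law of the supremum (Theorem \ref{t1}) and in the two-sided exit problem (Theorem \ref{t2}).
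\item[(b)] We eliminate the linear system (Theorems \ref{t2} and \ref{t3}). For meromorphic processes the answer is an explicit sum over finite sets of roots. The same formula gives the discounted exit law of a stable process with two-sided jumps.
\item[(c)] We invert the transform in time for every symmetric process with completely monotone jumps that is not compound Poisson (Theorem \ref{t4}). For strictly stable processes of index $\alpha>1$ and any skewness, we also find the law of the exit time (Proposition \ref{p1}).
\end{itemize}
For other asymmetric processes our formulas remain Laplace transforms in time. Remark \ref{r2} explains why Theorem \ref{t4} cannot extend to all of them in its present form.

Several ingredients are due to others. Theorem \ref{t1} is a short consequence of an identity of Vigon \cite{Vig}, and for finite mixtures its direct part is contained in \cite{LM}. The determinant in Theorem \ref{t3} is of the type that occurs in the Borodin--Okounkov formula and its continuous version \cite{BO,BC}; see \cite{BlC} for expansions of such determinants.

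Theorem \ref{t4} starts from the factorization that Kwa\'snicki \cite{Kw11} used for the half-line. Related reductions of eigenvalue problems appear in \cite{CK,DIK}. For an interval, \cite{KKM} gives approximate eigenvalues under a growth condition. Simplicity of the eigenvalues and the bracketing used in our proof were obtained by Kwa\'snicki and Wszo{\l}a \cite{KW}. Concavity of the first eigenfunction, which is visible in our formula, follows from \cite{DFGP}. Zhang \cite{Zh} has analysed the eigenvalues and eigenfunctions of the symmetric stable process and counted the zeros of the eigenfunctions; in that special case Section \ref{s4} overlaps with \cite{Zh}. The contribution of Section \ref{s4} is the exact solution for the whole class and the resulting exit law.

\medskip
The paper is organized as follows. Section \ref{s2} characterizes processes with completely monotone positive jumps. Section \ref{s3} solves the discounted exit problem, and Section \ref{s4} treats the problem in real time. Section \ref{s5} contains examples.

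\section{Completely monotone positive jumps}\label{s2}

Let $X$ be a real L\'evy process with L\'evy measure $\Pi$ and generator $\mathcal L$, and let $\p_x$ be its law when started at $x$. Write $\e[e^{i\xi X_t}]=e^{-t\Psi(\xi)}$ and $\psi(z)=-\Psi(-iz)$. For $x>0$ put $\bar\Pi^+(x)=\Pi((x,\infty))$ and $\bar\Pi^-(x)=\Pi((-\infty,-x))$. Given $q>0$ and an independent exponential time $\mathrm e(q)$ of rate $q$, set
\[
Y=\sup_{t\le \mathrm e(q)}X_t,\quad \hat Y=-\inf_{t\le \mathrm e(q)}X_t,\quad \phi(z)=\e[e^{-zY}],\quad \hat\phi(z)=\e[e^{-z\hat Y}].
\]
A hat always refers to the dual process $-X$. Integrals in $s$ and $r$ are over $(0,\infty)$.

We use the following standard facts \cite[Chapter VI]{Ber}. The variable $X_{\mathrm e(q)}+\hat Y$ is independent of $\hat Y$ and has the law of $Y$, so that
\begin{equation}\label{WH}
\frac{q}{q-\psi(z)}=\phi(-z)\hat\phi(z),\qquad z\in i\R .
\end{equation}
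Moreover $1/\phi$ is a Bernstein function:
\begin{equation}\label{Bern}
\frac1{\phi(z)}=1+bz+\int_{(0,\infty)}(1-e^{-zy})\Lambda(dy),\qquad b\ge0 .
\end{equation}
In particular $1/\phi(s)\le C(1+s)$ for $s>0$.

\begin{definition}
A function on $(0,\infty)$ belongs to $\CM$ if it is finite and equals $\int e^{-sx}\gamma(ds)$ for a measure $\gamma\ge0$ on $(0,\infty)$, its Bernstein measure. It belongs to $\DCM$ if $\gamma$ is carried by a set with no finite accumulation point.
\end{definition}

The meromorphic processes of \cite{KKP} are those for which both $\bar\Pi^+$ and $\bar\Pi^-$ are in $\DCM$ and have infinitely many terms. Recall from \cite[Chapters 6 and 7]{SSV} that a Bernstein function is \emph{complete} when the tail of its L\'evy measure is in $\CM$. A non-zero function is a complete Bernstein function if and only if its reciprocal is a Stieltjes function.

\begin{lemma}\label{l1}
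Let $g:(0,\infty)\to[0,\infty)$ be non-increasing and right-continuous, with $g(\infty)=0$. Put $Tg(x)=\e[g(x+\hat Y)]$. Then $g\in\CM$ if and only if $Tg\in\CM$, and $T$ multiplies the Bernstein measure by $\hat\phi(s)$.
\end{lemma}

\begin{proof}
One direction is Fubini's theorem. Suppose that $Tg$ has Bernstein measure $\gamma$. The function $g_1(x)=\int e^{-sx}\hat\phi(s)^{-1}\gamma(ds)$ is finite, and $T(g-g_1)=0$. On $C_0([x_0,\infty))$, $x_0>0$, the operator $T$ is the $1$-resolvent of the subordinator with Laplace exponent $1/\hat\phi-1$, so it is injective. Applying this to mollifications of $g-g_1$ gives $g=g_1$ almost everywhere, and hence everywhere.
\end{proof}

\begin{theorem}\label{t1}
For any L\'evy process the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\bar\Pi^+\in\CM$;
\item[(ii)] $\p(Y>x)$ is in $\CM$ for some (equivalently, every) $q>0$;
\item[(iii)] $\p(X_{\mathrm e(q)}>x)$, $x>0$, is in $\CM$ for some (equivalently, every) $q>0$.
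\end{itemize}
The same is true with $\DCM$ in place of $\CM$. If $\bar\Pi^+\in\DCM$ has infinitely many exponents $\rho_1<\rho_2<\cdots$, then $\psi$ extends meromorphically to $\re z>0$. The solutions $\zeta_n$ of $\psi(z)=q$ in this half-plane are real, $\zeta_1<\rho_1<\zeta_2<\cdots$, and
\[
\phi(z)=\prod_{n\ge1}\frac{1+z/\rho_n}{1+z/\zeta_n}.
\]
\end{theorem}

\begin{proof}
Let $h\in C_c^\infty(0,\infty)$ and $g(x)=\e[h(x-\hat Y)]$. By \eqref{WH}, \eqref{Bern} and Fourier inversion,
\[
(q-\mathcal L)g(0)=q\Big[h(0)-bh'(0)+\int(h(0)-h(y))\Lambda(dy)\Big].
\]
Both $g$ and $h$ vanish near $(-\infty,0]$, so $\int g\,d\Pi=q\int h\,d\Lambda$. This is Vigon's identity $q\bar\Lambda=T\bar\Pi^+$, where $\bar\Lambda$ is the tail of $\Lambda$.

By Lemma \ref{l1}, (i) holds if and only if $\bar\Lambda\in\CM$, that is, if and only if $\phi$ is a Stieltjes function. This is (ii). Since $\p(X_{\mathrm e(q)}>\cdot)=T\p(Y>\cdot)$, Lemma \ref{l1} also shows that (ii) and (iii) are equivalent.

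The map $T$ preserves the support of the Bernstein measure. Furthermore $\bar\Lambda\in\DCM$ means that the complete Bernstein function $1/\phi$ is meromorphic, and $\p(Y>\cdot)\in\DCM$ means that the Stieltjes function $\phi$ is meromorphic. This gives the discrete version.

In the last case $1/\phi$ is a real meromorphic function with poles $-\rho_n$ which maps the upper half-plane into itself. Such a function has real interlacing zeros and poles and is the corresponding product \cite[p.~220]{Lev}. Finally, \eqref{WH} continues $\psi$ to $\re z>0$, where $\hat\phi$ is analytic and has no zeros.
\end{proof}

When $\bar\Pi^+\in\CM$, we define the measure $\mu$ by
\begin{equation}\label{mu}
\p(Y\in dy)=\Big(\int e^{-sy}\mu(ds)\Big)dy,\qquad y>0 .
\end{equation}
Thus $\int s^{-1}\mu(ds)\le1$. By Lemma \ref{l1}, $\hat\phi(s)\mu(ds)$ is the Bernstein measure of the density of $X_{\mathrm e(q)}$ on $(0,\infty)$.

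\section{Exit problem for a finite interval}\label{s3}

Fix $q>0$ and $0<x<a$, and assume that $\bar\Pi^+\in\CM$. Let $\tau_a^+=\inf\{t:X_t>a\}$, $\tau_0^-=\inf\{t:X_t<0\}$ and $\tau=\tau_a^+\wedge\tau_0^-$. We want the measures on $[0,\infty)$
\begin{align*}
G^+(x,dy)&=\e_x[e^{-q\tau};\,X_\tau-a\in dy,\ \tau=\tau_a^+],\\
G^-(x,dy)&=\e_x[e^{-q\tau};\,-X_\tau\in dy,\ \tau=\tau_0^-].
\end{align*}
An atom at $y=0$ corresponds to creeping. For $s>0$ define
\begin{gather*}
w_s(x)=\e[e^{s(x-\hat Y)};\hat Y\le x],\qquad v_s(x)=\e[e^{s(x-\hat Y)};\hat Y>x],\\
\ell_s(dy)=b\,\delta_0(dy)+\Big[(1-bs)e^{-sy}+\int\big(e^{-sy}-e^{-s(y-y')}\mathbf 1_{\{y>y'\}}\big)\Lambda(dy')\Big]dy .
\end{gather*}
Direct integration, using \eqref{Bern}, shows that the signed measure $\ell_s$ on $[0,\infty)$ satisfies
\begin{equation}\label{ell}
\int e^{-zy}\ell_s(dy)=\frac1{(s+z)\phi(z)},\qquad \|\ell_s\|_{TV}\le\frac{2}{s\phi(s)} .
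\end{equation}
Finally, set
\[
m(ds)=\frac{e^{-as}}{\hat\phi(s)}\,\mu(ds),\qquad K(s,s')=\int v_s(a+y)\,\ell_{s'}(dy).
\]

\begin{theorem}[First exit from a finite interval]\label{t2}
Assume only that $\bar\Pi^+\in\CM$. Then
\[
D=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det[K(s_i,s_j)]_{i,j=1}^n\,m^{\otimes n}(d\bs)
\]
is strictly positive, and
\begin{equation}\label{main}
G^+(x,dy)=\frac1D\sum_{n\ge1}\frac{(-1)^n}{n!}\int
\det\begin{pmatrix}0&\ell_{s_j}(dy)\\ w_{s_i}(x)&K(s_i,s_j)\end{pmatrix}_{i,j=1}^n m^{\otimes n}(d\bs).
\end{equation}
The $n$th terms of both series are $O(C^nn^{-n/2})$, the second in total variation.
\end{theorem}

The proof uses Fredholm's theorem \cite{Fre} in the following form. Formula \eqref{fred} is Fredholm's formula for the resolvent, integrated against $u$ and $w$; to see this, expand along the first row and column.

\begin{lemma}\label{l2}
Let $\omega$ be a finite measure, $H$ a bounded measurable kernel, and
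$d=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det[H(s_i,s_j)]\,\omega^{\otimes n}(d\bs)$.
Suppose that $g=\int H(\cdot,s)g(s)\omega(ds)$ has no non-zero bounded solution. Then $d\ne0$. For $w\in L^1(\omega)$ the equation $g=w+\int H(\cdot,s)g(s)\omega(ds)$ has a unique solution in $L^1(\omega)$, and for bounded $u$ and constant $c$,
\begin{equation}\label{fred}
c+\int ug\,d\omega=\frac1d\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det\begin{pmatrix}c&u(s_j)\\ w(s_i)&H(s_i,s_j)\end{pmatrix}\omega^{\otimes n}(d\bs).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}]
For $c>0$ let $P(c,dy)=\e[e^{-q\tau_c^+};X_{\tau_c^+}-c\in dy]$, and let $\hat P$ be its dual. For every L\'evy process \cite[Lemma 1]{AK},
\[
\int e^{-zy}P(c,dy)=\frac{\e[e^{-z(Y-c)};Y>c]}{\phi(z)} .
\]
Together with \eqref{mu} and \eqref{ell}, this identity and its dual give
\begin{equation}\label{one}
P(c,\cdot)=\int e^{-sc}\ell_s\,\mu(ds),\qquad \int e^{-sy}\hat P(c,dy)=\frac{v_s(c)}{\hat\phi(s)} .
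\end{equation}
Consequently
\[
Q(c,\cdot):=\int\hat P(c,dy)P(a+y,\cdot)=\int v_s(c)\,\ell_s\,m(ds).
\]
The positive measure $Q(c,\cdot)$ has mass at most $\p(Y>a)<1$.

The strong Markov property at $\tau$ gives Rogozin's equations
\begin{equation}\label{rog}
\begin{aligned}
P(a-x,\cdot)&=G^+(x,\cdot)+\int G^-(x,dy)P(a+y,\cdot),\\
\hat P(x,\cdot)&=G^-(x,\cdot)+\int G^+(x,dy)\hat P(a+y,\cdot).
\end{aligned}
\end{equation}
Eliminating $G^-$, we obtain
\begin{equation}\label{elim}
G^+(x,\cdot)=P(a-x,\cdot)-Q(x,\cdot)+\int G^+(x,dy)Q(a+y,\cdot).
\end{equation}
Since $\hat\phi(s)e^{sx}-v_s(x)=w_s(x)$, this says that
\[
G^+(x,\cdot)=\int g(s)\,\ell_s\,m(ds),\qquad g(s)=w_s(x)+\int v_s(a+y)G^+(x,dy).
\]
Substituting the first relation into the second gives
\[
g(s)=w_s(x)+\int K(s,s')g(s')m(ds').
\]

Put $\omega(ds)=m(ds)/(s\phi(s))$ and $H(s,s')=K(s,s')s'\phi(s')$. By \eqref{ell} and $0\le v_s\le1$, we have $|H|\le2$. Moreover $w_s(x)\le e^{sx}$ and
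\[
\int e^{sx}\omega(ds)\le C\int e^{-(a-x)s}(1+s)^2\,\frac{\mu(ds)}s<\infty .
\]
Hence $\omega$ is finite, $g\in L^1(\omega)$, and all the integrals above converge absolutely.

Suppose that $g_0$ is bounded and $g_0=\theta\int K(\cdot,s)g_0(s)m(ds)$ for some $\theta\in[0,1]$. Let $\gamma=\int g_0(s)\ell_s\,m(ds)$, a measure of finite total variation. Then $g_0(s)=\theta\int v_s(a+y)\gamma(dy)$, and therefore $\gamma=\theta\int\gamma(dy)Q(a+y,\cdot)$. Since $Q$ is a strict contraction, $\gamma=0$ and $g_0=0$.

Thus Lemma \ref{l2} applies to $\theta H$ for every $\theta\in[0,1]$. Its determinant is real, continuous in $\theta$, non-zero, and equal to $1$ at $\theta=0$. Hence $D>0$. Taking $c=0$ and $u(s)=s\phi(s)\int h\,d\ell_s$ with $|h|\le1$ gives \eqref{main}. The bound on the terms is Hadamard's inequality, applied after extracting $e^{s_ix}$ from the row of $s_i$.
\end{proof}

The other quantities follow from $G^+$ by one integration. The second equation in \eqref{rog} gives $G^-$. By the strong Markov property, the resolvent of the process killed at $\tau$ is
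\[
R(x,\cdot)-\int G^+(x,dy)R(a+y,\cdot),
\]
where $qR(x,\cdot)=\p(x-\hat Y+Y'\in\cdot\,,\,\hat Y\le x)$ and $Y'$ is an independent copy of $Y$.

When the negative jumps are completely monotone too, the determinants can be computed. For finite sequences $\bs$ and $\br$, and a function $u$, write
\[
\Delta(\bs,\br)=\frac{\prod_{i<i'}(s_i-s_{i'})\prod_{j<j'}(r_j-r_{j'})}{\prod_{i,j}(s_i+r_j)},\qquad
[u]=\sum_i u(s_i)\frac{\prod_j(s_i+r_j)}{\prod_{i'\ne i}(s_i-s_{i'})}.
\]
The product $\Delta\cdot[u]$ is read as zero when two of the $s_i$ coincide.

\begin{theorem}\label{t3}
Suppose that $\bar\Pi^+,\bar\Pi^-\in\CM$, and let $\hat m(dr)=e^{-ar}\hat\mu(dr)/\phi(r)$. Then
\begin{align*}
D&=\sum_{n\ge0}\frac{(-1)^n}{n!\,n!}\int\Delta(\bs,\br)^2\,m^{\otimes n}(d\bs)\,\hat m^{\otimes n}(d\br),\\
G^+(x,dy)&=\frac1D\sum_{n\ge0}\frac{(-1)^n}{(n+1)!\,n!}\int\Delta(\bs,\br)^2\,[w_\cdot(x)]\,[\ell_\cdot(dy)]\;m^{\otimes(n+1)}(d\bs)\,\hat m^{\otimes n}(d\br).
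\end{align*}
Here
\[
w_s(x)=\hat\phi(s)e^{sx}-\int\frac{e^{-rx}}{s+r}\hat\mu(dr),\qquad
\int e^{-zy}[\ell_\cdot(dy)]=\frac1{\phi(z)}\frac{\prod_j(z-r_j)}{\prod_i(z+s_i)} .
\]
The measure $G^-$ is given by the dual formula, with $x$ replaced by $a-x$.
\end{theorem}

\begin{proof}
The dual of \eqref{mu} gives $v_s(c)=\int e^{-rc}(s+r)^{-1}\hat\mu(dr)$. This yields the formula for $w_s$ and, by \eqref{ell},
\[
K(s,s')=\int\frac{\hat m(dr)}{(s+r)(s'+r)} .
\]
We use Andr\'eief's identity
\[
\det\Big[\int A_iB_j\,d\hat m\Big]_{i,j=1}^n=\frac1{n!}\int\det[A_i(r_j)]\det[B_i(r_j)]\,\hat m^{\otimes n}(d\br).
\]
Together with Cauchy's formula $\det[(s_i+r_j)^{-1}]=\Delta(\bs,\br)$, it gives the series for $D$.

The bordered determinant in \eqref{main}, with $n+1$ variables $s_i$, is minus the coefficient of $\theta$ in $\det[K(s_i,s_j)+\theta w_{s_i}\ell_{s_j}]$. Apply Andr\'eief's identity to $\hat m$ enlarged by an additional atom of mass $\theta$. The coefficient of $\theta$ is
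\[
\frac1{n!}\int\det\Big[w_{s_i},\frac1{s_i+r_j}\Big]\det\Big[\ell_{s_i},\frac1{s_i+r_j}\Big]\hat m^{\otimes n}(d\br),
\]
where $1\le i\le n+1$ and $1\le j\le n$. Expanding along the first column and using Cauchy's formula, we get $\det[u(s_i),(s_i+r_j)^{-1}]=\Delta(\bs,\br)[u]$. This proves the series for $G^+$. The choice $u(s)=(s+z)^{-1}$ gives the transform of $[\ell_\cdot]$.

To justify Fubini's theorem, expand both determinants. Each $r_j$ then integrates to a value of $K$, and the bounds in the proof of Theorem \ref{t2} apply.
\end{proof}

For a meromorphic process, $\mu$ and $\hat\mu$ are carried by the roots $\zeta_i$ and $\hat\zeta_j$. Taking residues in \eqref{WH} gives their masses, and partial fractions in \eqref{ell} give $\ell_{\zeta_i}$. We obtain the coefficients that \cite[Theorem 5]{KKP} determines through a linear system.

\begin{corollary}\label{c1}
Let $X$ be meromorphic, with $\bar\Lambda(y)=\sum_jb_je^{-\rho_jy}$. Put
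\[
m_i=\frac{q\,e^{-a\zeta_i}}{\psi'(\zeta_i)\hat\phi(\zeta_i)^2},\qquad
\hat m_j=-\frac{q\,e^{-a\hat\zeta_j}}{\psi'(-\hat\zeta_j)\phi(\hat\zeta_j)^2}.
\]
For finite sets $I,J$ of indices, let $M_{I,J}=(-1)^{|J|}\Delta(\zeta_I,\hat\zeta_J)^2\prod_{i\in I}m_i\prod_{j\in J}\hat m_j$. Then
\[
G^+(x,dy)=\frac{\sum_{|I|=|J|+1}M_{I,J}\,[w_\cdot(x)]\,[\ell_\cdot(dy)]}{\sum_{|I|=|J|}M_{I,J}},
\]
where the brackets are evaluated at $(\zeta_I,\hat\zeta_J)$ and
\[
\ell_{\zeta_i}(dy)=b\,\delta_0(dy)+\sum_j\frac{b_j\rho_j}{\rho_j-\zeta_i}e^{-\rho_jy}\,dy .
\]
\end{corollary}

\begin{remark}
The undiscounted law is the monotone limit as $q\downarrow0$. If $\bar\Pi^-(a)>0$, no limit is needed. A jump smaller than $-a$ always causes a downward exit, so one may delete these jumps and apply Theorem \ref{t2} to the remaining process with $q=\bar\Pi^-(a)$.
\end{remark}

\section{The exit problem in real time}\label{s4}

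In this section $X$ is symmetric, has completely monotone jumps, and is neither compound Poisson nor constant. Equivalently \cite{Kw11}, $\Psi(\xi)=f(\xi^2)$ for an unbounded complete Bernstein function
\[
f(u)=cu+\int\frac{u}{u+r}\,\eta(dr).
\]
Write $\tilde u(z)=\int e^{-zx}u(dx)$ for functions, measures and compactly supported distributions.

The origin is regular for both half-lines, so $\tau$ is almost surely the exit time from $(0,a)$. By \cite[Section 4.4]{FOT}, the killed semigroup on $L^2(0,a)$ corresponds to the form
\[
\mathcal E(u,h)=\frac1{2\pi}\int\Psi(\xi)\,\tilde u(i\xi)\overline{\tilde h(i\xi)}\,d\xi
\]
on the closure $\mathcal F$ of $C_c^\infty(0,a)$. We have $\Psi(\theta\xi)\le\theta^2\Psi(\xi)$ for $\theta\ge1$. Hence dilation and mollification show that $\mathcal F$ consists of all $u\in L^2$ supported in $[0,a]$ with $\mathcal E(u,u)<\infty$. Since $\Psi(\xi)\to\infty$, the embedding of $\mathcal F$ in $L^2$ is compact, and the spectrum consists of eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$.

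Fix $k>0$. The function
\[
\frac1{f_k(u)}:=\frac{f(u)-f(k^2)}{u-k^2}=c+\int\frac{r\,\eta(dr)}{(u+r)(k^2+r)}
\]
is Stieltjes. So $f_k$ is a complete Bernstein function, with $f_k(0)>0$ and $f_k(u)=o(u)$ at infinity. Apply Theorem \ref{t1} to the exponent $f_k(\xi^2)-f_k(0)$ with $q=f_k(0)$, and put $\chi=\sqrt q/\phi$. Then $\chi(0)>0$,
\begin{equation}\label{chi}
\chi(i\xi)\chi(-i\xi)=f_k(\xi^2),\qquad \chi(z)=\chi(0)+\int\frac z{z+s}\,\frac{\nu(ds)}s ,
\end{equation}
where $\nu\ge0$ and $\int s^{-1}(1+s)^{-1}\nu(ds)<\infty$. There is no linear term because $f_k(u)=o(u)$. Explicitly \cite{Kw11},
\[
\chi(z)=\exp\Big(\frac1\pi\int_0^\infty\frac{z\log f_k(u^2)}{z^2+u^2}\,du\Big),\qquad\re z>0 .
\]
Let $\omega$ be the finite measure $e^{-as}\nu(ds)/(2s\chi(s))$. For $\eps=\pm1$, and for $\re z\ge0$ or $z=\infty$, define
\[
D_\eps(z)=\sum_{n\ge0}\frac{(-\eps)^n}{n!}\int\prod_{i<j}\Big(\frac{s_i-s_j}{s_i+s_j}\Big)^2\prod_i\frac{z-s_i}{z+s_i}\;\omega^{\otimes n}(d\bs),
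\qquad p_\eps(z)=\frac{D_\eps(z)}{D_\eps(\infty)} .
\]
The objects $\chi$, $\nu$, $\omega$ and $p_\eps$ all depend on $k$.

\begin{lemma}\label{l3}
The function $D_\eps$ has no zeros. The function $p=p_\eps$ is bounded, is positive on $[0,\infty)$, and satisfies
\begin{equation}\label{peq}
p(z)=1+\eps\int\frac{2s}{z+s}\,p(s)\,\omega(ds),\qquad\re z\ge0 .
\end{equation}
Moreover $0\le-\eps\arg p(ik)<\pi/2$.
\end{lemma}

\begin{proof}
Let $H(s,s')=2s'/(s+s')$. By Cauchy's formula, $D_\eps(z)$ is the Fredholm determinant of the kernel $\eps\frac{z-s}{z+s}H(s,s')$. A bounded solution $g$ of the homogeneous equation satisfies $|g(r)|\le\int H(r,s)|g(s)|\omega(ds)$. Integrate this against the finite measure $e^{-ar}\nu(dr)/r=2\chi(r)\omega(dr)$. By \eqref{chi},
\[
\int|g|\chi\,d\omega\le\int|g(s)|\Big(\int\frac{s}{r+s}\,\frac{\nu(dr)}r\Big)\omega(ds)=\int|g|\,(\chi-\chi(0))\,d\omega .
\]
Hence $g=0$, and $D_\eps(z)\ne0$ by Lemma \ref{l2}.

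Now use \eqref{fred} with kernel $\eps H$, $c=1$, $w=1$ and $u=\eps H(z,\cdot)$. Subtract the first row from the others and note that
\[
H(s,s')-H(z,s')=\frac{z-s}{z+s'}H(s,s').
\]
The right-hand side of \eqref{fred} becomes $p(z)$, and the left-hand side equals $g(z)$ for $z>0$. This proves \eqref{peq} and boundedness.

On $[0,\infty]$ the function $p$ is real, continuous and non-zero, with $p(\infty)=1$, so it is positive. Finally, \eqref{peq} gives $\eps\im p(ik)\le0$ and $\re p(ik)\ge\min(1,p(0))>0$.
\end{proof}

Define the phase $\theta_\eps(k)=\arg\chi(ik)-\arg p_\eps(ik)$, where $0\le\arg\chi(ik)<\pi/2$. For $0<x<a$ set
\begin{equation}\label{eigf}
\varphi_{\eps,k}(x)=\frac{|\chi(ik)p_\eps(ik)|}{k}\sin\big(kx+\theta_\eps(k)\big)-\int\big(e^{-sx}+\eps e^{-s(a-x)}\big)\frac{p_\eps(s)\,\nu(ds)}{s^2+k^2},
\end{equation}
and extend it by zero. Both $1/\chi$ and $p_\eps$ are Laplace transforms of finite signed measures on $[0,\infty)$. Let $\gamma_{\eps,k}$ be their convolution, so that $\tilde\gamma_{\eps,k}=p_\eps/\chi$.

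\begin{theorem}[Law of the exit time and position]\label{t4}
Let $n\ge1$ and $\eps=(-1)^{n-1}$. The equation
\begin{equation}\label{quant}
ak+2\theta_\eps(k)=n\pi
\end{equation}
has exactly one positive solution $k_n$ in $[(n-1)\pi/a,\,n\pi/a]$. The $n$th eigenvalue is $\lambda_n=f(k_n^2)$. It is simple, with eigenfunction $\varphi_n=\varphi_{\eps,k_n}$.

Write $\gamma_n=\gamma_{\eps,k_n}$. For $t\ge0$ and Borel $B\subset[0,\infty)$,
\begin{equation}\label{time}
\p_x(\tau>t,\ X_\tau-a\in B)=\sum_{n\ge1}(-1)^{n-1}\frac{e^{-\lambda_nt}\,\gamma_n(B)}{\lambda_n\|\varphi_n\|_2^2}\,\varphi_n(x)
\end{equation}
in $L^2(0,a)$. If $e^{-t\Psi}$ is integrable for all $t>0$, then for $t>0$ the series converges uniformly and \eqref{time} holds for every $x\in(0,a)$.
\end{theorem}

\begin{proof}
Fix $k>0$ and put $\lambda=f(k^2)$. For $z=i\xi$ define
\[
N_\eps(z)=\chi(z)p_\eps(-z)+\eps e^{-az}\chi(-z)p_\eps(z).
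\]
We say that $u$ has parity $\eps$ if $u(a-x)=\eps u(x)$, that is, if $\tilde u(-z)=\eps e^{az}\tilde u(z)$. The function $N_\eps$ satisfies this last relation.

\emph{Step 1: the transform of $\varphi=\varphi_{\eps,k}$.} Write $p=p_\eps$. By \eqref{chi} and partial fractions,
\[
\frac{\chi(z)}{z^2+k^2}=\int\frac{\sigma_0(d\beta)}{z-\beta}.
\]
Here the finite complex measure $\sigma_0$ has atoms $\pm\chi(\pm ik)/(2ik)$ at $\pm ik$, and mass $-\nu(ds)/(s^2+k^2)$ at $\beta=-s$. Multiply by $p(-z)$, and use \eqref{peq} and
\[
\frac1{(z-\beta)(s-z)}=\frac1{s-\beta}\Big(\frac1{z-\beta}+\frac1{s-z}\Big).
\]
Since $|s-\beta|\ge s$, Fubini's theorem applies. For $z\in i\R\setminus\{0,\pm ik\}$ we get
\begin{equation}\label{pf}
\frac{\chi(z)p(-z)}{z^2+k^2}=\int\frac{\sigma(d\beta)}{z-\beta},
\end{equation}
where $\sigma$ is $p(-\beta)\sigma_0(d\beta)$ together with the mass $-\eps e^{-as}p(s)\nu(ds)/(s^2+k^2)$ at $\beta=s$.

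Formula \eqref{eigf} says that $\varphi(x)=\int e^{\beta x}\sigma(d\beta)$ on $(0,a)$. Hence
\[
\tilde\varphi(z)=\int\frac{\sigma(d\beta)}{z-\beta}-e^{-az}\int\frac{e^{a\beta}\sigma(d\beta)}{z-\beta}.
\]
On the real axis $e^{a\beta}\sigma(d\beta)=\eps\,\sigma(-d\beta)$. So the last term agrees with $\eps e^{-az}$ times \eqref{pf} at $-z$, apart from the contribution of the atoms at $\pm ik$. Therefore
\begin{equation}\label{N}
N_\eps(z)=(z^2+k^2)\tilde\varphi(z)+e^{-az}l(z)
\end{equation}
for a polynomial $l$ of degree at most one. In particular $N_\eps$ is the transform of a distribution supported in $[0,a]$. If $N_\eps(ik)=0$, then $N_\eps(-ik)=0$ by conjugation, and so $l=0$.

\emph{Step 2: zeros of $N_\eps(ik)$ give eigenfunctions.} By \eqref{chi} and Lemma \ref{l3},
\begin{equation}\label{ext}
|N_\eps(i\xi)|^2\le Cf_k(\xi^2),\qquad \frac{N_\eps(i\xi)}{f_k(\xi^2)}=\tilde\Gamma_\eps(i\xi),
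\end{equation}
where $\Gamma_\eps(dx)=\gamma_{\eps,k}(-dx)+\eps\gamma_{\eps,k}(dx-a)$. This finite measure is non-zero and does not charge $(0,a)$. So $N_+$ and $N_-$ are non-zero, and by parity they are linearly independent.

Suppose that $N_\eps(ik)=0$. Then $\tilde\varphi=N_\eps/(z^2+k^2)$, and $\varphi$ has parity $\eps$. Since $(\Psi(\xi)-\lambda)f_k(\xi^2)=\xi^2-k^2$, it follows from \eqref{ext} that $\Psi(\xi)|\tilde\varphi(i\xi)|^2=O(\xi^{-2})$ and
\begin{equation}\label{eigeq}
(\lambda-\Psi(\xi))\,\tilde\varphi(i\xi)=\tilde\Gamma_\eps(i\xi).
\end{equation}
Thus $\varphi\in\mathcal F$, and $\mathcal E(\varphi,h)=\lambda\langle\varphi,h\rangle$ for $h\in C_c^\infty(0,a)$. So $\varphi$ is an eigenfunction.

\emph{Step 3: there are no other eigenfunctions.} We use an orthogonality argument of the kind familiar from de Branges spaces. Define
\[
\langle U,V\rangle_k=\frac1{2\pi}\int U(i\xi)\overline{V(i\xi)}\,\frac{d\xi}{f_k(\xi^2)} .
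\]
The weights $(1+\xi^2)/f_k(\xi^2)$ and $1+\Psi(\xi)$ are comparable. We also use an elementary fact: if the transform of a distribution supported in $[0,a]$ vanishes at $ik$, then its quotient by $z-ik$ is again such a transform.

Choose a non-zero combination $N$ of $N_+$ and $N_-$ with $N(ik)=0$, and let $V=N/(z-ik)$. Let $u$ be any eigenfunction with eigenvalue $\lambda$, and let $U=(z+ik)\tilde u$. Both $U$ and $V$ have finite norm. On the imaginary axis $\overline{z-ik}=-(z-ik)$. Hence, for $h\in C_c^\infty(0,a)$,
\[
\langle U,(z-ik)\tilde h\rangle_k=\mathcal E(u,h)-\lambda\langle u,h\rangle=0,\qquad \langle V,(z-ik)\tilde h\rangle_k=0,
\]
the second by \eqref{ext}. By density both identities hold for all $h\in\mathcal F$.

Some combination $W$ of $U$ and $V$, with coefficients not both zero, vanishes at $ik$. Then $W=(z-ik)\tilde h$ with $h\in\mathcal F$, so $\langle W,W\rangle_k=0$. Thus $U$ is a multiple of $V$, that is, $\tilde u$ is a multiple of $N/(z^2+k^2)$. The eigenvalue is therefore simple. By reflection symmetry $u$ has a parity $\eps$. Then $N$ is a multiple of $N_\eps$, and $N_\eps(ik)=0$.

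\emph{Step 4: labelling.} We recall the bracketing argument (see \cite{KW}). For $u$ supported in $[0,a]$,
\[
\frac1{2\pi}\int\frac{\xi^2}{\xi^2+r}|\tilde u(i\xi)|^2d\xi=\min_{v\in H^1(\R)}\big(\|u-v\|_2^2+r^{-1}\|v'\|_2^2\big).
\]
Restricting to $v\in H_0^1(0,a)$ increases the minimum. Restricting both norms to $(0,a)$ decreases it. The two resulting expressions are the forms of $A(A+r)^{-1}$, where $A$ is the Dirichlet or the Neumann operator $-d^2/dx^2$ on $(0,a)$. Integrating against $\eta$ and adding the Gaussian part gives $f(A_{\rm Neu})\le\mathcal E\le f(A_{\rm Dir})$.

Apply the min-max principle in each parity class. For $\eps=(-1)^{n-1}$, the $\lceil n/2\rceil$th eigenvalue of parity $\eps$ is $f(k_n^2)$ with $k_n\in[(n-1)\pi/a,n\pi/a]$. By simplicity $k_1<k_2<\cdots$. Intervals of equal parity are disjoint, so by Steps 2 and 3, $k_n$ is the only positive zero of $k\mapsto N_\eps(ik)$ in its interval.

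Now $N_\eps(ik)=0$ exactly when $ak+2\theta_\eps(k)-n\pi\in2\pi\mathbb Z$. In the $n$th interval $n\pi-ak\in[0,\pi]$. By Lemma \ref{l3}, $2\theta_+\in[0,2\pi)$ and $2\theta_-\in(-\pi,\pi)$. So the multiple of $2\pi$ must be zero, which is \eqref{quant}.

\emph{Step 5: the exit law.} Let $h\in C_c^\infty(0,\infty)$. Dynkin's formula gives
\[
\e_x[h(X_\tau)]=h(x)+\e_x\int_0^\tau\mathcal Lh(X_t)\,dt .
\]
Integrate against $\varphi_n$, using the symmetry of the killed semigroup and \eqref{eigeq}:
\[
\int_0^a\varphi_n(x)\e_x[h(X_\tau)]\,dx=\frac{\langle\varphi_n,(\lambda_n+\mathcal L)h\rangle}{\lambda_n}=\frac{\eps}{\lambda_n}\int h(a+y)\,\gamma_n(dy).
\]
Hence $\int_0^a\varphi_n(x)\p_x(X_\tau-a\in B)dx=\eps\gamma_n(B)/\lambda_n$. This is \eqref{time} for $t=0$. Applying the killed semigroup gives it for all $t$. Under the integrability assumption, the semigroup maps $L^2(0,a)$ boundedly into $C_b(0,a)$ for $t>0$, which proves the last claim.
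\end{proof}

The formula for $\varphi_n$ extends Zhang's count of zeros \cite{Zh} from stable processes to the whole class.

\begin{corollary}
The eigenfunction $\varphi_n$ has exactly $n-1$ zeros in $(0,a)$.
\end{corollary}

\begin{proof}
Write \eqref{eigf} as $\varphi_n=A\sin(kx+\theta)-S(x)$. By \eqref{quant}, $\theta\in[0,\pi/2]$ and the sine has $n-1$ zeros in $(0,a)$. We may assume that $\nu\ne0$. On $[0,a/2)$ the function $S$ is positive, strictly decreasing and convex.

Multiply \eqref{pf} by $z$ and let $z\to i\infty$. Since $\chi(z)=o(|z|)$, the total mass of $\sigma$ is zero, that is, $\varphi_n(0+)=0$. Hence $S(0)=A\sin\theta$, and $S<A$ on $(0,a/2]$. Also $\varphi_n'(0+)=Ak\cos\theta-S'(0+)>0$.

In $(0,a/2)$, $\varphi_n$ is negative wherever the sine is non-positive. On each arch where the sine is positive, $\varphi_n$ is strictly concave and takes a positive value: at the crest, or just to the right of $0$ for the first arch. So each zero of the sine in $(0,a/2)$ produces exactly one zero of $\varphi_n$, in the adjacent positive arch, and there are no others. At $a/2$ both functions vanish if $n$ is even, and neither does if $n$ is odd. Parity completes the count.
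\end{proof}

\section{Examples}\label{s5}

\begin{itemize}
\item {\bf Spectrally negative processes.} If $X$ is not monotone, then $Y$ is exponential with some rate $\Phi$, and $\mu=\Phi\delta_\Phi$. Only terms with $n\le1$ survive in Theorem \ref{t2}, and $G^+(x,\cdot)=\big(w_\Phi(x)/w_\Phi(a)\big)\delta_0$. This is the classical identity, with $w_\Phi$ proportional to the $q$-scale function.

\item {\bf Stable processes.} Let $\Psi(\xi)=|\xi|^\alpha e^{i\pi\alpha(1/2-\rho)\operatorname{sgn}\xi}$, with jumps of both signs. Stieltjes inversion in \eqref{WH} gives
\[
m(ds)=\frac{e^{-as}}{\pi\hat\phi(s)^2}\,\frac{q s^\alpha\sin(\pi\alpha\rho)}{q^2+2qs^\alpha\cos(\pi\alpha\rho)+s^{2\alpha}}\,ds .
\]
For $\hat m$, replace $\rho$ by $1-\rho$ and $\hat\phi$ by $\phi$. Theorem \ref{t3} is then the discounted counterpart of Rogozin's formula. In the symmetric case Theorem \ref{t4} applies with
\[
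\nu(ds)=\frac1{\pi\chi(s)}\,\frac{(s^2+k^2)s^\alpha\sin(\pi\alpha/2)}{k^{2\alpha}-2k^\alpha s^\alpha\cos(\pi\alpha/2)+s^{2\alpha}}\,ds .
\]

\item {\bf Symmetric meromorphic processes.} Here $\nu$ is carried by the positive solutions of $\psi(s)=-f(k^2)$, so the integrals in $D_\eps$ and \eqref{eigf} are sums.
\end{itemize}

For stable processes with $\alpha>1$, scaling permits an inversion in time without symmetry. Take $q=1$, and let $(\mu_j,\phi_j,x_j)$ be $(\mu,\phi,a-x)$ for odd $j$ and $(\hat\mu,\hat\phi,x)$ for even $j$. With $s_0=0$, put
\[
\Omega_n(d\bs)=\prod_{j=1}^n\frac{\mu_j(ds_j)}{\phi_j(s_{j-1})(s_{j-1}+s_j)},\qquad L_n(\bs)=a(s_1+\dots+s_{n-1})+x_ns_n .
\]

\begin{proposition}\label{p1}
Let $X$ be strictly stable with $1<\alpha<2$, and let $Z>0$ satisfy $\e[e^{-qZ}]=e^{-q^{1/\alpha}}$. Then
\[
\p_x(\tau\le t,\ \tau=\tau_a^+)=\sum_{n\ge1}(-1)^{n-1}\int\p\big(Z\le tL_n(\bs)^{-\alpha}\big)\,\Omega_n(d\bs),
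\]
and the series converges absolutely.
\end{proposition}

\begin{proof}
Iterate \eqref{elim} and evaluate each term with \eqref{one} and its dual. For $q=1$, the mass of $G^+(x,\cdot)$ is the absolutely convergent series $\sum_n(-1)^{n-1}\int e^{-L_n}d\Omega_n$. By scaling, for general $q>0$ the pair $(x,a)$ is replaced by $(q^{1/\alpha}x,q^{1/\alpha}a)$. Thus $e^{-L_n}$ becomes $\e[\exp(-qL_n^\alpha Z)]$, and uniqueness of Laplace transforms gives the formula. The series converges absolutely because $\p(L^\alpha Z\le t)\le e^te^{-L}$.
\end{proof}

\begin{remark}\label{r2}
Without symmetry the spectrum need not be real. If $\psi(z)=z^\alpha$ with $1<\alpha<2$, the mass of $G^+(x,\cdot)$ is $(x/a)^{\alpha-1}E_{\alpha,\alpha}(qx^\alpha)/E_{\alpha,\alpha}(qa^\alpha)$ \cite{Ber97}. The Mittag-Leffler function $E_{\alpha,\alpha}$ has infinitely many zeros, of which only finitely many are real. An analogue of \eqref{time} for general asymmetric processes must therefore involve complex eigenvalues, and we have not obtained one.
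\end{remark}

\end{document}
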